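\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title{{\bf The constancy of the Clifford index of curves on a rational surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $|L|$ be a complete linear system of curves of genus at least four on an
arbitrary smooth rational surface $S$. We prove that if $K_S\cdot L\leq -4$,
then all smooth irreducible members of $|L|$ have the same Clifford index,
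apart from an exception which comes from del Pezzo surfaces of degree one.
No anticanonical divisor is required, and the statement is false for
$K_S\cdot L=-2$. On any surface, we bound the variation of the gonality and
the Clifford index in terms of $K_S\cdot L$ and the irregularity.
\end{abstract}

\section{Introduction}

We work over the complex numbers. Curves and surfaces are smooth, irreducible
and projective unless we say otherwise. Let $C$ be a curve of genus $g\geq 4$.
Its {\it gonality} $\gon(C)$ is the least degree of a pencil on $C$. For a
line bundle $M$ on $C$, put
$$\Cliff(M)=\deg M-2h^0(M)+2=g+1-h^0(M)-h^1(M).$$
We say that $M$ {\it contributes} if $h^0(M)\geq 2$ and $h^1(M)\geq 2$. The
{\it Clifford index} $\Cliff(C)$ is the minimum of $\Cliff(M)$ over all such
$M$, and a contributing bundle which attains it is said to {\it compute} it.
By Brill--Noether theory and a theorem of Coppens and Martens \cite{cm},
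\begin{equation}\label{basic}
\gon(C)\leq \Big\lfloor\frac{g+3}{2}\Big\rfloor,\qquad
\gon(C)-3\leq \Cliff(C)\leq \gon(C)-2.
\end{equation}
The curve is called {\it exceptional} if $\Cliff(C)=\gon(C)-3$.

When $C$ moves in a linear system on a surface, these invariants can drop on
special members. The {\it constancy problem} asks when this happens, and by
how much. It goes back to a question of Harris and Mumford on K3 surfaces.
We recall the two basic results.

\begin{theorem}[\cite{gl}]\label{k3}
Let $C$ be a curve of genus $g\geq 4$ on a K3 surface. All curves in $|C|$
have the same Clifford index. If it is smaller than
$\lfloor\frac{g-1}{2}\rfloor$, it is computed by the restriction of a line
bundle on the surface.
\end{theorem}

\begin{theorem}[\cite{par,knu}]\label{dp}
Let $C$ be a curve of genus $g\geq 4$ on a del Pezzo surface of degree at
least two. Then all curves in $|C|$ have the same Clifford index. On a del
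Pezzo surface of degree one this can fail, the index being smaller for the
curves through the base point of the anticanonical pencil.
\end{theorem}

Further work treats rational surfaces with an anticanonical pencil \cite{lc}
and toric surfaces (see \cite{cc} and its references). Geiger and Kretschmer
\cite{gk} have recently studied related questions on regular surfaces. On an
Enriques surface the gonality can vary, though by at most two \cite{kl}. As
far as we know, the existing constancy theorems for rational surfaces require
sections of $-K_S$, on the surface or on the curve. A general blow-up of
$\PP^2$ at ten or more points has no anticanonical divisor. Our aim is to
show that a numerical condition on $K_S\cdot C$ is sufficient.

We need some terminology. Let $S$ be a rational surface, and $L$ the class of
a curve of genus $g\geq 4$ with $K_S\cdot L<0$. A divisor $X$ on $S$ is
{\it admissible} if
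$$X\cdot L<L^2,\qquad h^0(X)\geq 2,\qquad h^0(X)-X\cdot L+g-1\geq 2.$$
We define
$$\gamma(L)=\min\Big(\Big\{\Big\lfloor\frac{g-1}{2}\Big\rfloor\Big\}\cup
\{X\cdot L-2h^0(X)+2\mid X\ \mbox{is admissible}\}\Big).$$
A {\it del Pezzo pencil} is a complete linear system $|D|$ of dimension one,
without fixed components, such that $D^2=1$ and $K_S\cdot D=-1$. It has
exactly one base point. Let $\Xi(L)$ be the set of base points of the del
Pezzo pencils with $D\cdot L=\gamma(L)+2$. Since $L^2>0$, this set is finite
by the Hodge index theorem. Our main result is the following.

\begin{theorem}\label{main}
Let $S$ be a rational surface, and $C\in |L|$ a curve of genus $g\geq 4$.
Assume that $K_S\cdot L\leq -4$, or that $K_S\cdot L=-3$ and $C$ is not
exceptional.
\begin{itemize}
\item[{\rm (i)}] If $C\cap \Xi(L)=\emptyset$, then $\Cliff(C)=\gamma(L)$.
\item[{\rm (ii)}] If $C\cap \Xi(L)\neq\emptyset$, then
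$\Cliff(C)=\gamma(L)-1$ and $\gon(C)=\gamma(L)+1$.
\end{itemize}
\end{theorem}

A del Pezzo pencil is the pull-back of the anticanonical pencil of a weak del
Pezzo surface of degree one (Remark \ref{weak}). Hence, in this range, the
exception found by Knutsen is the only one on any rational surface. The
theorem is false for $K_S\cdot L=-2$, even for non-exceptional curves
(Example \ref{minustwo}). We do not know whether it holds for exceptional
curves with $K_S\cdot L=-3$. In the form of Theorem \ref{k3}, our result
reads as follows.

\begin{corollary}\label{const}
Let $S$ be a rational surface, and $L$ the class of a curve of genus
$g\geq 4$ with $K_S\cdot L\leq -4$. All curves in $|L|$ which avoid the
finite set $\Xi(L)$ have the same Clifford index. If it is smaller than
$\lfloor\frac{g-1}{2}\rfloor$, it is computed by the restriction of a line
bundle on $S$.
\end{corollary}

With no hypothesis on the surface or on the sign of $K_S\cdot L$, we can
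still bound the variation.

\begin{theorem}\label{general}
Let $S$ be any surface, $q$ its irregularity, and $C,C'\in |L|$ curves of
genus $g\geq 4$. Put $\varepsilon=2q+\frac12\max\{K_S\cdot L,0\}$. Then
$$\Cliff(C')\leq \gon(C)+\varepsilon.$$
In particular, the gonality and the Clifford index each vary by at most
$\varepsilon+3$ among the curves in $|L|$.
\end{theorem}

In Section \ref{prelim}, we recall how a pencil of small degree on $C$ gives
a decomposition $L\sim D+N$. Section \ref{upper} turns such decompositions
into bounds for $\gamma(L)$. Here $K_S\cdot D$ and $K_S\cdot N$ need not both
be negative, but one of them is at most $\frac12K_S\cdot L$, and this takes
the place of an anticanonical divisor. Theorem \ref{main} is proved in
Section \ref{proof}. Section \ref{beyond} contains the counterexample for
$K_S\cdot L=-2$ and the proof of Theorem \ref{general}. In Section
\ref{appl}, we show that if $K_S\cdot L\leq -7$, then every pencil of minimal
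degree is cut out by rational or elliptic curves, and we apply our results to
singular plane curves.

\section{Pencils and vector bundles}\label{prelim}

We write $K=K_S$, and use additive notation for line bundles. The following
lemma is standard in substance. The bundle in its proof is that of Lazarsfeld
\cite{laz}. Case (a) is the argument of Reider \cite{rei}, and is a form of
Serrano's extension theorem \cite{ser}. Case (b) follows Donagi and Morrison
\cite{dm}; compare also \cite{knu}.

\begin{lemma}\label{decomp}
Let $C\in |L|$ be a curve on a surface $S$, and $A$ a base point free line
bundle of degree $k$ on $C$ with $h^0(A)=2$. Assume one of the following.
\begin{itemize}
\item[{\rm (a)}] $L^2>4k$.
\item[{\rm (b)}] $S$ is rational, $K\cdot L\leq 0$ and $L^2\geq 4k-2$.
\end{itemize}
Then $L\sim D+N$ for divisors $D$ and $N$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] There is a pencil in $|D|$, without fixed components, which
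cuts out $|A|+\beta$ on $C$ for some effective divisor $\beta$.
\item[{\rm (ii)}] $D\cdot N\leq k$, \ $0<D\cdot L\leq N\cdot L$ \ and \
$0\leq D^2\leq N^2$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $L^2>0$, so $L$ is nef. The kernel $F$ of the evaluation map
$H^0(A)\otimes\OO_S\to A$ is a vector bundle of rank two with $c_1(F)=-L$ and
$c_2(F)=k$. We claim that it has a saturated subsheaf $\OO_S(-D)$ with
$2D\cdot L\leq L^2$.

In case (a) we have $c_1(F)^2>4c_2(F)$, and the claim follows from
Bogomolov's instability theorem \cite{bog}. In case (b), Riemann--Roch gives
$\chi(F\otimes F^{\vee})=4+L^2-4k\geq 2$. Thus either $F$ has a non-scalar
endomorphism or there is a nonzero map $F\to F(K)$. In the first case we
subtract an eigenvalue. In the second, the determinant lies in $H^0(2K)=0$.
Either way, we obtain a map $F\to F(J)$ of generic rank one, where $J$ is $0$
or $K$. Let $\OO_S(-D_1)$ be its kernel, and $\OO_S(J-D_2)$ the saturation of
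its image. Then $L+J-D_1-D_2$ is effective or zero. Hence
$(D_1+D_2)\cdot L\leq L^2$, and the claim holds for $D_1$ or $D_2$.

Put $N=L-D$. The exact sequence
$$0\to \OO_S(-D)\to F\to {\mathcal I}_Z(-N)\to 0,$$
with $Z$ finite, gives $D\cdot N\leq k$. Choose a basis $s_0,s_1$ of
$H^0(A)$. The inclusion of $\OO_S(-D)$ is given by sections $u_0,u_1$ of $D$
such that $u_0s_0+u_1s_1=0$ on $C$. Since $(D-L)\cdot L<0$, no nonzero
section of $D$ vanishes on $C$. Therefore $u_0$ and $u_1$ are linearly
independent. They have no common divisor of zeros, because dividing by it
would give a larger rank one subsheaf of $F$. This proves (i). In particular
$D^2\geq 0$ and $D\cdot L\geq k>0$. Finally,
$N^2-D^2=(N-D)\cdot L\geq 0$.
\end{proof}

We also need the following facts about exceptional curves.

\begin{theorem}\label{exc}
Let $C$ be an exceptional curve of genus $g\geq 4$ and Clifford index $c$.
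Among the line bundles computing $c$, let $M$ be one for which
$r=h^0(M)-1$ is minimal.
\begin{itemize}
\item[{\rm (i)}] {\rm (\cite{elms})} We have $r\geq 2$ and $c\geq 2r-3$, and
$M$ is very ample.
\item[{\rm (ii)}] {\rm (\cite{cm})} There is an effective divisor $\Pi$ of
degree $2r-3$ such that $h^0(M-\Pi)\geq 2$.
\item[{\rm (iii)}] {\rm (\cite{gre,hr,voi})} $g\neq 2c+3$.
\end{itemize}
\end{theorem}

As for (iii), a curve of genus $2c+3$ and gonality $c+3$ satisfies
$K_{c+1,1}(C,K_C)=0$ by \cite{hr,voi}, whereas a curve of Clifford index $c$
satisfies $K_{g-c-2,1}(C,K_C)\neq 0$ by the appendix to \cite{gre}.

\begin{remark}\label{family}
The divisors $\Pi$ in (ii) form a determinantal locus of codimension at most
$2r-4$ in the symmetric product $C^{(2r-3)}$. Hence there are uncountably
many of them. No two are linearly equivalent, since $2r-3<\gon(C)$. Each
$M-\Pi$ has degree $c+3=\gon(C)$, so it is base point free with exactly two
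independent sections. Note also that $K_C-M$ computes $c$. Thus
$h^1(M)=g-c-r$ is at least $r+1$.
\end{remark}

\section{The upper bound for the Clifford index}\label{upper}

In this section and the next, $S$ is a rational surface and $C\in |L|$ is a
curve of genus $g\geq 4$ with $K\cdot L\leq -3$. Then $L$ is nef and
$L^2=2g-2-K\cdot L\geq 2g+1$.

\begin{lemma}\label{adm}
If $X$ is admissible, then $X|_C$ contributes and
$\Cliff(X|_C)\leq X\cdot L-2h^0(X)+2$. In particular,
$\Cliff(C)\leq \gamma(L)$.
\end{lemma}

\begin{proof}
Since $(X-L)\cdot L<0$, the restriction $H^0(X)\to H^0(X|_C)$ is injective.
The assertions follow from Riemann--Roch on $C$ and (\ref{basic}).
\end{proof}

Observe that $X$ is admissible whenever $h^0(X)\geq 2$ and
$X\cdot L\leq g-1$. For any divisor $X$ we have
$$\chi(X)=1+\tfrac12(X^2-K\cdot X),\qquad p_a(X)=1+\tfrac12(X^2+K\cdot X).$$
If $X\cdot L\geq 0$, then $(K-X)\cdot L<0$. So $h^2(X)=0$ and
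$h^0(X)\geq\chi(X)$. If $L\sim X+Y$, a direct computation gives
\begin{eqnarray}
p_a(X)+p_a(Y)&=&g+1-X\cdot Y,\label{genus}\\
\chi(X)-X\cdot L+g-1&=&p_a(Y),\label{resid}\\
X\cdot L-2\chi(X)+2&=&X\cdot Y+K\cdot X.\label{index}
\end{eqnarray}

\begin{lemma}\label{split}
Let $L\sim X+Y$ with $X\cdot L>0$ and $Y\cdot L>0$. If $X^2-K\cdot X\geq 2$
and $p_a(Y)\geq 2$, then $\gamma(L)\leq X\cdot Y+K\cdot X$.
\end{lemma}

\begin{proof}
We have $h^0(X)\geq \chi(X)\geq 2$, so $X$ is admissible by (\ref{resid}).
Now apply (\ref{index}).
\end{proof}

\begin{corollary}\label{twotwo}
Let $L\sim X+Y$ with $X\cdot L>0$ and $Y\cdot L>0$. If $X^2\geq 2$,
$Y^2\geq 2$ and $X\cdot Y\leq g-2$, then $\gamma(L)\leq X\cdot Y-2$.
\end{corollary}

\begin{proof}
By Lemma \ref{split}, it is enough to arrange that $K\cdot X\leq -2$ and
$p_a(Y)\geq 2$, exchanging $X$ and $Y$ if necessary. By (\ref{genus}) we have
$p_a(X)+p_a(Y)\geq 3$. If one of the two divisors, say $X$, has
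$p_a(X)\leq 1$, then $p_a(Y)\geq 2$ and $K\cdot X\leq -X^2\leq -2$.
Otherwise both have arithmetic genus at least two, and we use
$K\cdot X+K\cdot Y\leq -3$.
\end{proof}

The next proposition will be used for exceptional curves. It shows that,
under a condition on degrees, base points in special position on $C$ do not
bring the Clifford index below $\gamma(L)$.

\begin{proposition}\label{lift}
Assume that $C$ is exceptional and $c=\Cliff(C)\leq g-4$. Let $X$ be a
divisor on $S$ such that $(L-X)\cdot L\geq c+4$ and the restriction
$H^0(X)\to H^0(X|_C)$ is bijective. If $X|_C-G$ computes the Clifford index
for some effective divisor $G$ on $C$, then $\gamma(L)\leq c$.
\end{proposition}

\begin{proof}
Put $R=X|_C-G$ and $s=h^0(R)-1$, so that $\deg R=c+2s$. We have $s\geq 2$
because $C$ is exceptional. Moreover $R$ is base point free, since removing a
base point would lower its Clifford index. Let $W\subset H^0(X)$ be the
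subspace corresponding to $H^0(R)$. We subtract from $X$ the fixed divisor of
$W$. This preserves the inequality $(L-X)\cdot L\geq c+4$, and the rational
map defined by $W$ still restricts on $C$ to the morphism defined by $|R|$.
These are the only properties used below.

Let $\sigma:\widetilde S\to S$ be a sequence of blow-ups at base points which
resolves $W$, and let $E_i$ be the total transforms of the exceptional
curves. Write the moving part of $W$ and the strict transform of $C$ as
$$\widetilde X=\sigma^*X-\sum m_iE_i,\qquad
\widetilde C=\sigma^*C-\sum e_iE_i.$$
Here $m_i\geq 1$, and $e_i\in\{0,1\}$ because $C$ is smooth. With
$b=\sum m_ie_i$, we have
\begin{equation}\label{blow}
X\cdot L=c+2s+b,\qquad X^2\geq \widetilde X^2+b,\qquad
\chi(X)\geq \chi(\widetilde X)+b.
\end{equation}

Suppose that $\widetilde X^2=0$. Then $W$ is composed with a pencil, which is
rational as $S$ is rational. So $\widetilde X\sim j\Phi$, where $\Phi$ is a
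fiber of a morphism to $\PP^1$ and $j\geq s$. This gives a pencil of degree
$(c+2s)/j\leq c+2$ on $C$, a contradiction. Hence $\widetilde X^2>0$, and a
general member $X_0$ of the moving part is smooth and irreducible. Since
$\widetilde S$ is rational, the line bundle $T=\widetilde X|_{X_0}$ satisfies
$h^0(T)\geq s$ and $h^1(T)=h^1(\widetilde X)$.

If $h^1(T)=0$, then $\chi(\widetilde X)\geq s+1$, and so
$h^0(X)\geq s+1+b$ by (\ref{blow}). Thus
$$h^0(X)-X\cdot L+g-1\geq g-c-s=h^1(R)\geq 2.$$
Therefore $X$ is admissible, and $\gamma(L)\leq c-b$.

If $h^1(T)>0$, Clifford's theorem on $X_0$ gives
$\widetilde X^2\geq 2s-2$. Put $Y=L-X$. By (\ref{blow}),
$$X^2\geq 2,\qquad X\cdot Y=X\cdot L-X^2\leq c+2\leq g-2,\qquad
Y^2=Y\cdot L-X\cdot Y\geq 2.$$
Corollary \ref{twotwo} now gives $\gamma(L)\leq c$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We keep the assumptions of Section \ref{upper}, and put $c=\Cliff(C)$ and
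$k=\gon(C)$. By Lemma \ref{adm}, we have to determine when $c<\gamma(L)$.
Note that this inequality implies $g\geq 2c+3$.

\begin{proposition}\label{ordinary}
Assume that $k=c+2$ and $c<\gamma(L)$. Then $c=\gamma(L)-1$ and $C$ meets
$\Xi(L)$.
\end{proposition}

\begin{proof}
We have $2k\leq g+1$. Hence $L^2\geq 4k-1$, and $k\leq g-2$ since $g\geq 4$.
Apply Lemma \ref{decomp} to a pencil of degree $k$. If $D^2\geq 2$, then
$\gamma(L)\leq k-2=c$ by Corollary \ref{twotwo}. So $D^2\leq 1$, and
$$D\cdot L=D\cdot N+D^2\leq k+1\leq g-1.$$
Thus $D$ is admissible, and
$$k-1\leq \gamma(L)\leq D\cdot L-2h^0(D)+2\leq D\cdot L-2\leq k-1.$$
It follows that $\gamma(L)=c+1$, $h^0(D)=2$, $D^2=1$, $D\cdot N=k$ and
$D\cdot L=\gamma(L)+2$. The divisor $\beta$ has degree one, so the base point
of $|D|$ lies on $C$.

It remains to show that $K\cdot D=-1$. This number is odd, and it is at least
$-1$ because $\chi(D)\leq 2$. If $K\cdot D\geq 1$, then $p_a(D)\geq 2$ and
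$K\cdot N\leq -4$. Lemma \ref{split} with $X=N$ then gives
$\gamma(L)\leq k-4$, a contradiction.
\end{proof}

\begin{proposition}\label{exceptional}
Assume that $k=c+3$ and $K\cdot L\leq -4$. Then $c=\gamma(L)$.
\end{proposition}

\begin{proof}
Suppose that $\gamma(L)\geq c+1=k-2$. Take $M$ and $r$ as in Theorem
\ref{exc}. By that theorem, $k\geq 4$ and $g\geq 2c+4=2k-2$. Hence
$k\leq g-2$ and $L^2\geq 2g+2\geq 4k-2$. So Lemma \ref{decomp} applies to
each of the uncountably many pencils $M-\Pi$ of Remark \ref{family}. Since
${\rm Pic}(S)$ is countable, two of them yield the same class $D$, and then
$h^0(D)\geq 3$. We fix this $D$ and one of the corresponding pencils $A$.
With $P=D|_C$, we have
$$M=A+\Pi,\qquad P=A+\beta.$$

\smallskip\noindent
{\it Step 1: the numerical characters of $D$ and $N$.}
If $D^2\leq 1$, then $D\cdot L\leq k+1\leq g-1$. So $D$ is admissible and
$\gamma(L)\leq k-3$, a contradiction. Thus $N^2\geq D^2\geq 2$, and Corollary
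\ref{twotwo} forces $D\cdot N=k$. Put $p=p_a(D)$ and $p'=p_a(N)$. By
(\ref{genus}) and Remark \ref{family},
\begin{equation}\label{sum}
p+p'=g-c-2\geq 2r-1\geq 3.
\end{equation}
Since $\gamma(L)\geq D\cdot N-2$, Lemma \ref{split} shows that
$K\cdot D\geq -2$ if $p'\geq 2$, and that $K\cdot N\geq -2$ if $p\geq 2$.

If $p\leq 1$, then $p'\geq 2$ and $K\cdot D\leq -D^2\leq -2$. If $p\geq 2$,
then $K\cdot N\geq -2$, and so $K\cdot D\leq -2$ because $K\cdot L\leq -4$.
Together with $N^2\geq D^2$, this gives $p'\geq p$. In both cases
$p'\geq\max\{p,2\}$ and $K\cdot D\leq -2$. We conclude, using (\ref{sum}),
that
$$K\cdot D=-2,\qquad p'\geq r.$$

\smallskip\noindent
{\it Step 2: the sections of $P$ and $K_C-P$.}
By adjunction, $K_C-P=(K+N)|_C$. The restriction maps
\begin{equation}\label{restr}
H^0(D)\to H^0(P),\qquad H^0(K+N)\to H^0(K_C-P)
\end{equation}
are injective, since both divisors have degree less than $L^2$ on $C$. We
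have $h^0(D)\geq\chi(D)=p+2$. Also $h^2(K+N)=h^0(-N)=0$, so
$h^0(K+N)\geq\chi(K+N)=p'$. By (\ref{resid}), there is an integer $j\geq 0$
such that $h^0(P)=p+2+j$ and $h^1(P)=p'+j$. Then $P$ contributes, and
$\Cliff(P)=c+1-2j$ by (\ref{sum}). Hence $j=0$. Thus $\Cliff(P)=c+1$,
$h^1(P)=p'$, and both maps (\ref{restr}) are bijective. Moreover,
$$(L-D)\cdot L=k+N^2\geq c+4,\qquad
(L-K-N)\cdot L=D\cdot L-K\cdot L\geq c+4.$$
By Proposition \ref{lift}, we reach a contradiction as soon as the Clifford
index is computed by $P-G$ or by $K_C-P-G$ for some effective divisor $G$.

\smallskip\noindent
{\it Step 3: comparison of $M$ and $P$.}
If $\Pi\leq\beta$, then $M=P-(\beta-\Pi)$ and we are done. Assume otherwise,
and put
$$B=A+\min\{\Pi,\beta\},\qquad Q=A+\max\{\Pi,\beta\},$$
where the minimum and the maximum are taken coefficientwise. The bundle $B$
is obtained from $M$ by subtracting a nonzero effective divisor. Hence
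$2\leq h^0(B)\leq r$ and $h^1(B)\geq h^1(M)\geq 2$. By the minimality of $r$,
we have $\Cliff(B)\geq c+1$.

Inside $H^0(Q)$, the subspaces $H^0(M)$ and $H^0(P)$ intersect in $H^0(B)$.
Since $\deg Q+\deg B=\deg M+\deg P$, it follows that
$$h^i(Q)+h^i(B)\geq h^i(M)+h^i(P)\qquad (i=0,1).$$
Therefore $\Cliff(Q)\leq \Cliff(M)+\Cliff(P)-\Cliff(B)\leq c$. Furthermore
$h^1(B)\leq h^1(A)=g-c-2$, and so
$$h^1(Q)\geq (g-c-r)+p'-(g-c-2)=p'-r+2\geq 2.$$
As $h^0(Q)\geq 2$, the bundle $Q$ computes the Clifford index, and so does
$K_C-Q$. The latter is of the form $K_C-P-G$ with $G$ effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{const}]
By Lemma \ref{adm} we have $c\leq\gamma(L)$. Suppose that $c<\gamma(L)$. Then
$C$ is not exceptional, by hypothesis or by Proposition \ref{exceptional}.
Proposition \ref{ordinary} shows that $C$ meets $\Xi(L)$,
$c=\gamma(L)-1$ and $k=\gamma(L)+1$.

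Conversely, suppose that $C$ contains the base point of a del Pezzo pencil
$|D|$ with $D\cdot L=\gamma(L)+2$. Since $D\cdot L<L^2$, no member of $|D|$
contains $C$. Hence $k\leq\gamma(L)+1$, and $c<\gamma(L)$ by (\ref{basic}).
This proves the theorem. The corollary follows from (i) and Lemma \ref{adm}.
\end{proof}

\begin{remark}\label{weak}
Let $|D|$ be a del Pezzo pencil. By Riemann--Roch there is a divisor
$E\in |K+D|$, and $E\cdot D=0$. If $E\neq 0$, the Hodge index theorem
provides a component $\Gamma$ of $E$ with $D\cdot\Gamma=0$, $\Gamma^2<0$ and
$K\cdot\Gamma=E\cdot\Gamma<0$. This is a $(-1)$-curve. Contracting such
curves successively, we reach a surface on which $D\sim -K$, that is, a weak
del Pezzo surface of degree one.
\end{remark}

\section{The case where {\boldmath $K_S\cdot L\geq -2$}}\label{beyond}

We first show that Theorem \ref{main} fails as soon as $K\cdot L=-2$.

\begin{example}\label{minustwo}
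Let $f_1$ and $f_2$ be general forms of bidegrees $(1,2)$ and $(2,2)$ on
$\PP^1\times\PP^2$. Under the Segre embedding, $\{f_1=0\}$ is a quintic del
Pezzo surface, and $C'=\{f_1=f_2=0\}$ is a quadric section of it. Thus $C'$
is a canonical curve of genus six which is cut out by quadrics. It is
therefore neither trigonal nor a plane quintic, and $\Cliff(C')=2$.

Let $u$ and $v$ be general forms of degrees two and one on $\PP^1$, and put
$$S=\{uf_1+vf_2=0\}.$$
This surface is smooth away from $C'$ by Bertini's theorem, and smooth along
$C'$ because $u$ and $v$ have no common zero. It is a conic bundle over
$\PP^1$, hence rational. Let $h$ and $l$ be the pull-backs to $S$ of the
hyperplane classes of $\PP^1$ and $\PP^2$. Then $K\sim h-l$, $h\cdot l=2$ and
$l^2=3$. The divisor of $f_1$ on $S$ is the sum of $C'$ and the fiber
$\{v=0\}$. So $C'$ has class $L=2l$, and $K\cdot L=-2$.

On the other hand, the inverse image $C$ of a general conic under the degree
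three morphism $S\to\PP^2$ is a curve in $|L|$ which avoids $\Xi(L)$. It has
$\gon(C)\leq 3$. Hence it is not exceptional, and
$\Cliff(C)\leq 1<\Cliff(C')\leq\gamma(L)$, where the last inequality holds by
the proof of Lemma \ref{adm}.
\end{example}

We now turn to arbitrary surfaces.

\begin{proof}[Proof of Theorem \ref{general}]
Put $k=\gon(C)$ and $\kappa=\max\{K\cdot L,0\}$. If $L^2\leq 4k$, then
$$\Cliff(C')\leq\frac{g-1}{2}=\frac{L^2+K\cdot L}{4}\leq k+\frac{\kappa}{4}.$$
Assume that $L^2>4k$, and apply Lemma \ref{decomp} to a pencil of degree $k$
on $C$. The resulting pencil in $|D|$ restricts to a pencil on $C'$, so
$\Cliff(C')\leq D\cdot L-2\leq k+D^2-2$. We may thus assume that
$$N^2\geq D^2>\varepsilon+2.$$
The Hodge index theorem gives $D\cdot N\geq D^2$, whence
$N\cdot L\geq D\cdot L\geq 2D^2>\kappa$. It follows that $h^2(D)=h^2(N)=0$.
Let $X$ be one of $D$ and $N$, and let $Y$ be the other. Since
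$\chi(\OO_S)\geq 1-q$ and $X\cdot L<L^2$, Riemann--Roch on $S$ and on $C'$
gives
\begin{equation}\label{irr}
h^0(X|_{C'})\geq 1-q+\tfrac12(X^2-K\cdot X),\qquad
h^1(X|_{C'})\geq p_a(Y)-q.
\end{equation}

If both $p_a(D)$ and $p_a(N)$ are at most $q+1$, then $g\leq 2q+k+1$ by
(\ref{genus}), which is valid on any surface. So $\Cliff(C')\leq q+k/2$.
Otherwise we can choose $X$ so that
$$p_a(Y)\geq q+2,\qquad K\cdot X\leq\kappa/2.$$
Indeed, if one of the two divisors has arithmetic genus at most $q+1$, we
call it $X$, and then $K\cdot X\leq 2q-X^2<0$. If neither does, we take the
one with the smaller value of $K\cdot X$. By (\ref{irr}), the bundle
$X|_{C'}$ contributes, and
$$\Cliff(C')\leq X\cdot Y+K\cdot X+2q\leq k+\varepsilon.$$
The last assertion of the theorem follows from (\ref{basic}).
\end{proof}

\begin{remark}
The term involving $K\cdot L$ cannot be omitted. A general complete
intersection of two surfaces of degree $s\geq 4$ in $\PP^3$ has gonality
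$s^2-4$ (see \cite{hs}). On either surface, the same linear system contains
curves with an $s$-secant line, and these have gonality at most $s^2-s$.
\end{remark}

\section{Application}\label{appl}

When $K\cdot L$ is slightly more negative, Lemma \ref{split} also describes
the pencils of minimal degree.

\begin{theorem}\label{pencils}
Let $C$ be a curve of genus $g\geq 4$ on a rational surface $S$, with
$K\cdot C\leq -7$. Then every pencil of degree $\gon(C)$ on $C$ is cut out,
up to base points, by a pencil on $S$ whose general member is an integral
curve of arithmetic genus zero or one.
\end{theorem}

\begin{proof}
Let $L$ be the class of $C$, and put $k=\gon(C)$. By (\ref{basic}) we have
$L^2\geq 2g+5\geq 4k-1$, so Lemma \ref{decomp} applies to the given pencil.
If the resulting pencil in $|D|$ had reducible general member, it would be
composed with another rational pencil, and $C$ would have a pencil of degree
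less than $k$. It thus suffices to show that $p_a(D)\leq 1$.

Suppose that $p_a(D)\geq 2$. Since $\gamma(L)\geq\Cliff(C)\geq k-3$, Lemma
\ref{split} with $X=N$ shows that $K\cdot N\geq -3$. Hence
$K\cdot D\leq -4$. Together with $N^2\geq D^2$, this gives
$p_a(N)\geq p_a(D)\geq 2$. Lemma \ref{split} with $X=D$ now yields
$\gamma(L)\leq k-4$, a contradiction.
\end{proof}

Finally, let $\Gamma\subset\PP^2$ be an integral, possibly singular, curve of
degree $d$ and geometric genus at least four. Let $x_1,\ldots,x_n$ be its
singular points, infinitely near ones included, and let $m_1,\ldots,m_n$ be
their multiplicities. On the blow-up $S$ of these points, the strict
transform $C$ of $\Gamma$ is smooth, and $K\cdot C=\sum m_i-3d$. Theorems
\ref{main}, \ref{general} and \ref{pencils} give the following.

\begin{corollary}
Let $\Gamma$, $S$ and $C$ be as above.
\begin{itemize}
\item[{\rm (i)}] If $\sum m_i\leq 3d$, the gonality and the Clifford index
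each vary by at most three among the curves in $|C|$.
\item[{\rm (ii)}] If $\sum m_i\leq 3d-4$, the Clifford index varies by at
most one, and it is constant among the curves in $|C|$ which avoid a certain
finite subset of $S$.
\item[{\rm (iii)}] If $\sum m_i\leq 3d-7$, every pencil of minimal degree on
$C$ is cut out by a pencil of plane curves of geometric genus zero or one.
\end{itemize}
\end{corollary}

No assumption is made here on the position of the points $x_i$. Statement
(iii) is a counterpart, for singular curves, of Max Noether's theorem that
the pencils of minimal degree on a smooth plane curve are cut out by lines.

\end{document}
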